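# Bad reduction and the monodromy conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a finite extension of $\mathbf Q_p$, with ring of integers $O$, uniformizer $\varpi$ and residue field $\mathbf F_q$. For $z\in K^\times$ put $\mathrm{ac}\,z=z\varpi^{-\mathrm{ord}\,z}$, and let $\overline{\mathrm{ac}}\,z$ be its residue. To a nonconstant $f\in K[x_1,\dots,x_n]$, a Schwartz–Bruhat function $\Phi$ and a character $\chi$ of $O^\times$ one attaches Igusa's zeta function
$$Z(f,\Phi,\chi)=\int_{K^n}\Phi(x)\,\chi(\mathrm{ac}\,f(x))\,|f(x)|^s\,|dx|.$$
It is a rational function of $T=q^{-s}$ [I]. We omit $\Phi$ when it is the characteristic function of $O^n$.

For a regular function $f$ on a smooth variety in characteristic zero, let $B(f)$ be the set of roots of its Bernstein–Sato polynomial $b_f$. Let $M(f)$ be the set of $\sigma\in\mathbf Q$ such that $e^{2\pi i\sigma}$ is an eigenvalue of the local monodromy of $f$ at some complex point of $f^{-1}(0)$. By comparison with étale nearby cycles, $M(f)$ does not depend on the complex embedding of a field of definition. Throughout, $R$ stands for one of the letters $B$, $M$. The strong and the weak monodromy conjecture are the two cases of the following statement, cf. [D2, §2.3].

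**Conjecture $C(R)$.** — *Let $k$ be a number field and $F$ a nonconstant polynomial over $k$. For almost all primes $\mathfrak p$ of $k$ and all $\chi$, the poles of $Z(F,\chi)$ over $k_{\mathfrak p}$ have real part in $R(F)$.*

The conjecture discards the primes where $F$ has bad reduction. At the other primes the zeta function is a specialization of a motivic one [D-L1], and it is computed by counting points on a resolution. At a bad prime this is no longer so. Moreover, the conjecture says nothing directly about a given polynomial over a given $p$-adic field, or about test functions of small support. For plane curves no such restriction is needed [L1], and one expects the same in general.

The main result of this paper is that bad reduction imposes no further condition, once $p$ is large in terms of the degree and the number of variables.

**Theorem 1.1.** — *Assume that $C(R)$ holds for polynomials in at most $n+7$ variables. Then for every $D$ there is a constant $p_0(n,D)$ with the following property. For every $p>p_0(n,D)$, every finite extension $K$ of $\mathbf Q_p$, every nonconstant $f\in K[x_1,\dots,x_n]$ of degree at most $D$, and all $\Phi$ and $\chi$, the poles of $Z(f,\Phi,\chi)$ have real part in $R(f)$.*

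The coefficients of $f$ may be transcendental, its reduction may be arbitrarily degenerate, and $K$ may be arbitrarily ramified. The conclusion, for all $n$ and $D$, clearly implies $C(R)$. So the two forms of the conjecture are equivalent.

This is a reduction theorem, and it falls short of the central problem. I do not prove $C(R)$, and the primes $p\le p_0(n,D)$ are not covered.

The proof, given in section 5, has two ingredients. The first is the uniform theory of $p$-adic and motivic integrals of Pas [P], Denef–Loeser [D-L2], [D-L3] and Cluckers–Loeser [C-L]. It lets us replace a degenerate polynomial by a family $f$ over a curve defined over a number field, with a local parameter $\tau$ in the role of the uniformizer.

The second ingredient is to regard $\tau$ as one more variable. We show in section 4 that a pole for the fibres near $\tau=0$ gives a pole for one of finitely many functions $f^\ell\tau^m$. The exponents can be chosen so that the divisor $\tau=0$ supplies no root or eigenvalue accounting for it. Zeta functions of several functions were studied by Loeser [L2], and their specialization to products of powers by Budur [B]. The passage from a subvariety to affine space by multipliers is used, for instance, by Mustață [Mu].

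Section 6 concerns a different extension, to ambient varieties with rational singularities. Such a variety carries a canonical measure when it is Gorenstein, and the natural substitute for the constant sheaf is the intersection complex. This extension is false.

**Theorem 1.2.** — *Let $X\subset\mathbf A^7$ be defined by $x_1x_2+x_3x_4+x_5x_6=0$, the last coordinate being $y$. Let $\omega$ be the residue form on $X$ and let $f=x_5+x_6+y^3$. For $p\ne3$, the function $\int_{X(O)}|f|^s|\omega|$ has a pole with real part $-13/3$. The monodromy of the nearby cycles of $f$ with coefficients in the intersection complex of $X$ is trivial.*

For counterexamples of other kinds, on singular surfaces, see [R] and [F-V].

## 2. Volumes in families

**(2.1)** Let $V$ be a scheme of finite type over $\mathbf Z$. A *counting function* on $V$ is a $\mathbf Q$-linear combination of functions $v\mapsto\#Y_v(\mathbf F_q)$, for $v\in V(\mathbf F_q)$, with $Y\to V$ of finite type.

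Let $\mathbf L$ be an indeterminate. A *weight* on a Presburger set is a function with values in $\mathbf Z[\mathbf L^{\pm1}]$ lying in the ring generated by the functions $\beta$ and $\mathbf L^\beta$, with $\beta$ a Presburger function.

Fix $n$ and $D$. Let $f_a$, for $a\in\mathbf A^r$, be the universal polynomial of degree at most $D$ in $n$ variables. For $a\in O^r$, $j\in\mathbf N$ and $\xi\in\mathbf F_q^\times$, put
$$\mu(a,j,\xi)=\mathrm{vol}\{x\in O^n\mid \mathrm{ord}\,f_a(x)=j,\ \overline{\mathrm{ac}}\,f_a(x)=\xi\}.$$
We use the conventions $\mathrm{ord}\,0=\infty$ and $\overline{\mathrm{ac}}\,0=0$.

**Theorem 2.1** (Pas, Cluckers–Loeser). — *There exist a finite tuple $h$ of polynomials in $\mathbf Z[a]$, a product $\Delta$ of polynomials $\mathbf L^i-1$ with $i\geq1$, and finitely many counting functions $\varphi_i$ and weights $\theta_i$, such that, for $p$ large, all $K$ and all $(a,j,\xi)$,*
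$$\Delta(q)\,\mu(a,j,\xi)=\sum_i\varphi_i(\overline{\mathrm{ac}}\,h(a),\xi)\;\theta_i(\mathrm{ord}\,h(a),j)\big|_{\mathbf L=q}.$$

Indeed, $\mu$ is the specialization of a constructible motivic function [C-L]. By quantifier elimination [P], the data defining that function involve $a$ only through the orders and angular components of finitely many polynomials. Finally, in large characteristic the number of points of a definable family over $\mathbf F_q$ is a counting function, by Galois stratification and Artin induction, cf. [D-L3].

**(2.2)** The space of nonconstant $f_a$ has a finite partition into smooth irreducible locally closed $\mathbf Q$-subvarieties $S$ with the following properties.

(i) The set $R(f_a)$ is the same set $R_S$ for all points $a$ of $S$.

(ii) Each $f_a$ has a log resolution, over its field of definition, whose numerical data $(N_i,\nu_i)$ lie in a fixed finite set.

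(iii) Each member of $h$ is identically zero or nowhere zero on $S$.

For $R=B$, property (i) is Leykin's theorem [Le]: in bounded degree there are finitely many Bernstein–Sato polynomials, and each occurs on a constructible set defined over $\mathbf Q$. For $R=M$ it follows by noetherian induction, because nearby cycles are constructible and commute with passage to the fibres over a dense open subset of the base. Property (ii) follows by spreading out a resolution of the generic fibre.

Let $N$ be a common multiple of the $N_i$, and let $\Sigma$ be the set of the numbers $-\nu_i/N_i$. By Igusa's theorem [I], $Z(f_a,\chi)$ has no pole in $s$ unless $\chi^N=1$. Its poles have order at most $n$, and each satisfies $q^{N\sigma}T^N=1$ for some $\sigma\in\Sigma$.

Put
$$Q(\mathbf L,T)=\prod_{\sigma\in\Sigma\cap R_S}(1-\mathbf L^{N\sigma}T^N)^n.$$
If $p\nmid N$, a character with $\chi^N=1$ factors through $\mathbf F_q^\times$. Hence, for $a\in S(K)\cap O^r$, all poles of all the $Z(f_a,\chi)$ have real part in $R_S$ if and only if
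$$Q(q,T)\sum_{j\ge0}\mu(a,j,\xi)\,T^j\ \text{ is a polynomial for every }\xi\in\mathbf F_q^\times. \tag{2.2.1}$$

**(2.3)** The next lemma passes from points over number fields to all points over finite fields.

**Lemma 2.3.** — *Let $\varphi$ be a counting function on $V$. Suppose that, for every number field $k$ and every $v\in V(k)$, one has $\varphi(v\bmod\mathfrak p)=0$ for almost all $\mathfrak p$. Then $\varphi$ vanishes on $V(\mathbf F_q)$ whenever the characteristic is large enough.*

*Proof.* — Fix a prime $\ell$. After stratifying and inverting finitely many primes, we may assume that $V$ is connected and smooth over $\mathbf Z[1/\ell]$. We may also assume that the sheaves $R^i\pi_!\mathbf Q_\ell$ are lisse for all the morphisms $\pi:Y\to V$ occurring in $\varphi$.

By the trace formula, $\varphi(v)$ is the value at the Frobenius of $v$ of a continuous class function $t$ on $\pi_1(V)$. By the hypothesis and Chebotarev's theorem, $t$ vanishes on the image of the Galois group of each closed point of $V_{\mathbf Q}$.

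Since $V$ is normal, $\pi_1(V_{\mathbf Q})$ surjects onto $\pi_1(V)$. By Hilbert's irreducibility theorem, for each finite quotient of $\pi_1(V)$ there is a closed point of $V_{\mathbf Q}$ whose Galois group surjects onto it. So $t$ vanishes on a dense subset, and $t=0$. $\square$

## 3. Some lemmas

Let $Y\subset\mathbf A^d$ be defined by polynomials $g_1,\dots,g_c$, with $c\ge1$, whose jacobian matrix has rank $c$ along $Y$. Let $F$ be a polynomial such that $F|_Y$ has a zero and is nonconstant on each component. Put
$$G=F+y_1g_1+\dots+y_cg_c .$$

**Lemma 3.1.** —

(a) *If $\sigma<0$ and $\sigma\notin R(F|_Y)$, then $\sigma-c\notin R(G)$.*

(b) *Suppose that the data are defined over $O$ and that the rank condition holds modulo $\varpi$. Let $\Phi$ be locally constant on $O^d$. Suppose that*
$$\int_{Y(O)}\Phi\,\chi(\mathrm{ac}\,F)\,|F|^s,$$
*taken for the canonical measure, has a pole $s_0$ with $\mathrm{Re}\,s_0\ne-1$. Then $s_0-c$ is a pole of $Z(G,\Phi\otimes1_{O^c},\chi)$.*

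*Proof.* — (a) The function $G$ is smooth where some $g_i$ is nonzero. Near a point of $Y$, choose analytic coordinates $(g,z)$ and write $F=F_0(z)+\sum g_iF_i$. Then
$$G=F_0(z)+\sum_i g_i\,(y_i+F_i).$$
So $G$ is the sum of $F|_Y$ and a nondegenerate quadratic form in $2c$ further variables.

By the Thom–Sebastiani theorem, the monodromy eigenvalues of $G$ are among those of $F|_Y$. By its analogue for $b$-functions [S, Theorem 0.8], every root of $b_G$ other than $-1$ is of the form $\sigma'-c$ with $\sigma'\in B(F|_Y)$. Since $\sigma-c<-1$, this proves (a).

(b) Let $\psi$ be an additive character of $K$, trivial on $O$ but not on $\varpi^{-1}O$. Put $E_F(\lambda)=\int_{Y(O)}\Phi\,\psi(\lambda F)$, and define $E_G$ similarly. Integration over the $y_i$, followed by Hensel's lemma, gives
$$E_G(\lambda)=|\lambda|^{-c}E_F(\lambda)\qquad\text{for }|\lambda|\text{ large}. \tag{3.1.1}$$

For either function, let $Z(T)$ be its zeta function with character $\chi$, and put
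$$\varepsilon_j=\int_{O^\times}\chi^{-1}(u)\,E(u\varpi^{-j})\,|du|.$$
If $\chi\neq1$ has conductor $\varpi^b$, then $\varepsilon_j$ is a nonzero Gauss sum, independent of $j$, times the coefficient of $T^{j-b}$ in $Z(T)$.

If $\chi=1$ and $j\geq1$, then $\varepsilon_j=w_j-q^{-1}w_{j-1}$, where $w_j$ is the integral of $\Phi$ over the locus where the function has order at least $j$. Hence, up to an additive constant,
$$\sum_{j\geq1}\varepsilon_jT^j=(1-q^{-1}T)\,\frac{Z(1)-TZ(T)}{1-T}. \tag{3.1.2}$$

In both cases $Z(T)$ and $\sum\varepsilon_jT^j$ have the same poles, except that $Z(T)$ may have an extra one at $T=q$. By (3.1.1), passing from $F$ to $G$ multiplies the poles of $\sum\varepsilon_jT^j$ by $q^c$. $\square$

We also need a property of Bernstein–Sato ideals. Let $f$ and $\tau$ be nonzero regular functions on a smooth irreducible complex affine variety $Y$, with $\tau$ not invertible. Consider the ideal of polynomials $\gamma(s,t)$ such that
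$$\gamma(s,t)\,f^s\tau^t\in\mathcal D_Y[s,t]\,f^s\tau^{t+1}. \tag{3.2.1}$$
It is nonzero, by a theorem of Sabbah. By [B-V-W-Z, Theorem 1.1], each component of codimension one of its zero locus is a line $l_1s+l_2t+b=0$ with $l_2>0$. In particular no line $s=\sigma$ lies in the zero locus. This gives the following.

**Lemma 3.2.** — *For each $\sigma\in\mathbf C$ there is a polynomial $\gamma$ satisfying (3.2.1) such that $\gamma(\sigma,t)$ is not identically zero.* $\square$

## 4. Families over a curve

**(4.1)** Let $k$ be a number field and $C$ a smooth connected affine curve over $k$. Let $\tau:C\to\mathbf A^1$ be an étale function with a single zero $0\in C(k)$. Let $f\in\mathcal O(C)[x_1,\dots,x_n]$ have nonconstant generic fibre $f_{\rm gen}$. We regard $f$ and $\tau$ as functions on $Y=C\times\mathbf A^n$.

For almost all $\mathfrak p$ these data have good reduction over the ring of integers $O$ of $k_{\mathfrak p}$. For $\eta\in\mathbf F_q^\times$ and a character $\chi$ of $\mathbf F_q^\times$, put
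$$Z_\eta(T)=\int_{\{\mathrm{ord}\,\tau=1,\ \overline{\mathrm{ac}}\,\tau=\eta\}\subset Y(O)}\chi(\overline{\mathrm{ac}}\,f)\,T^{\mathrm{ord}\,f}.$$

**Proposition 4.1.** — *Assume $C(R)$ in at most $n+7$ variables, and fix $N\ge1$. For almost all $\mathfrak p$ and all $\chi$ with $\chi^N=1$, the poles of $Z_1(q^{-s})$ have real part in $R(f_{\rm gen})$.*

The rest of this section proves the proposition. Shrinking $C$ around $0$ changes $Z_1$ at finitely many primes only, so we do this freely. In particular we may assume that $C$ is standard étale over $\mathbf A^1$. It is then defined in $\mathbf A^3$ by two equations with jacobian matrix of rank two.

**(4.2)** Choose a log resolution $\pi$ of $f\tau$ on $Y$, with components $E_i$. Let $N_i$, $e_i$ and $\nu_i-1$ be the orders along $E_i$ of $f$, of $\tau$ and of the jacobian of $\pi$. Put $\delta=\sum e_i$. For $j\in\mathbf Z/N\mathbf Z$ define
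$$W_j(T,U)=\int_{Y(O)}\chi(\overline{\mathrm{ac}}\,f)\,\chi^j(\overline{\mathrm{ac}}\,\tau)\,T^{\mathrm{ord}\,f}\,U^{\mathrm{ord}\,\tau}.$$

For almost all $\mathfrak p$ the resolution has good reduction. On each residue polydisc, $f$, $\tau$ and the jacobian are then monomials in the coordinates, times units with constant residue. Summing geometric series as in [D1] shows that
$$W_j(T,U)\prod_i(1-q^{-\nu_i}T^{N_i}U^{e_i}) \tag{4.2.1}$$
is a polynomial of degree at most $\delta$ in $U$.

Let $u\in O^\times$. On each residue polydisc, multiply every coordinate $z$ defining a component $E_i$ by $u^{\mathrm{ord}\,z}$. This preserves the measure and the orders. It multiplies $\overline{\mathrm{ac}}\,f$ by $\bar u^{\,\mathrm{ord}\,f}$ and $\overline{\mathrm{ac}}\,\tau$ by $\bar u^{\,\mathrm{ord}\,\tau}$. Therefore
$$Z_\eta(T)=Z_1(\chi(\eta)\,T). \tag{4.2.2}$$

**Lemma 4.2.** — *Let $\ell\geq1$ satisfy $\ell\equiv1\bmod N$, and let $J$ be a set of $N(\delta+1)$ consecutive positive integers. Suppose that, at a prime of good reduction, $Z_1(q^{-s})$ has a pole with real part $\sigma$. Then $\sigma=-\nu_i/N_i$ for some $i$ with $e_i=0$. Moreover, for some $m\in J$, the zeta function of $f^\ell\tau^m$ on $Y(O)$, with character $\chi$, has a pole with real part $\sigma/\ell$.*

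*Proof.* — Let $T_0$ be the pole, so that $|T_0|=q^{-\sigma}$. The coefficient of $U$ in $W_j$ is $\sum_\eta\chi^j(\eta)Z_\eta$. By (4.2.2), $Z_\eta$ depends only on $\chi(\eta)$, so $Z_1$ is a linear combination of these coefficients. One of them therefore has a pole at $T_0$. Fix the corresponding $j$.

The factors of (4.2.1) with $e_i>0$ are invertible in $\mathbf C[T][[U]]$. So $W_j$ has a pole along the line $T=T_0$, and this line comes from a factor with $e_i=0$. This gives the first assertion, and also $|T_0|>1$.

Write
$$W_j=\frac{A(T,U)}{(T-T_0)^b\,A'(T,U)},$$
where $b\ge1$, the polynomial $A'$ divides the product in (4.2.1), and $A(T_0,U)$ is a nonzero polynomial of degree at most $\delta$.

For $m\equiv j\bmod N$, the zeta function of $f^\ell\tau^m$ is $W_j(T^\ell,T^m)$. Choose $T_1$ with $T_1^\ell=T_0$. There are $\delta+1$ such integers $m$ in $J$, and the numbers $T_1^m$ are distinct because $|T_1|>1$. So $A(T_0,T_1^m)\ne0$ for one of them, and then $T_1$ is a pole of $W_j(T^\ell,T^m)$. $\square$

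**(4.3)** We now show that the exponents can be chosen so that the divisor $\tau=0$ does not account for this pole.

**Lemma 4.3.** — *Let $\sigma<-1$ with $\sigma\notin B(f_{\rm gen})$. After shrinking $C$, one has $\sigma\notin B(f\tau^m)$ for all large $m$.*

*Proof.* — Let $b(s)$ be the Bernstein–Sato polynomial of $f_{\rm gen}$. After shrinking $C$, its functional equation takes the form
$$b(s)\,\tau^\kappa f^s=Pf^{s+1}.$$
Here $\kappa\ge0$, and $P$ is a differential operator in the variables $x$ alone, with coefficients in $\mathcal O(Y)[s]$. Since $P$ commutes with $\tau$,
$$b(s)\,f^s\tau^{t+\kappa+m}=P\,f^{s+1}\tau^{t+m}.$$

Take $\gamma$ as in Lemma 3.2. Applying (3.2.1) $\kappa+m$ times gives
$$b(s)\prod_{i=0}^{\kappa+m-1}\gamma(s,t+i)\;f^s\tau^t\ \in\ \mathcal D_Y[s,t]\,f^{s+1}\tau^{t+m}.$$
Setting $t=ms$, we see that $b_{f\tau^m}(s)$ divides $b(s)\prod_i\gamma(s,ms+i)$.

For the indices $i$ in this product,
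$$m\sigma+i\le m(\sigma+1)+\kappa,$$
and the right side tends to $-\infty$ as $m$ grows. The polynomial $\gamma(\sigma,t)$ has finitely many roots, and $b(\sigma)\ne0$. So for large $m$ the product does not vanish at $s=\sigma$. $\square$

**Lemma 4.4.** — *Let $\sigma<0$ be rational with $\sigma\notin M(f_{\rm gen})$, and let $m\ge1$. After shrinking $C$, one has $\sigma/\ell\notin M(f^\ell\tau^m)$ for all large primes $\ell$.*

*Proof.* — Shrink $C$ so that, over $C\setminus\{0\}$, all monodromy eigenvalues of $f$ on $Y$ are eigenvalues for $f_{\rm gen}$. This is possible for the reason given in (2.2). Put $\lambda=e^{2\pi i\sigma/\ell}$.

At a point where $\tau\ne0$, the function $\tau^m$ is a unit. The $\ell$-th power of each eigenvalue of $f^\ell\tau^m$ there is an eigenvalue of $f$. So $\lambda$ does not occur.

Let $x$ be a point with $\tau(x)=0$. The cohomology of the Milnor fibre at $x$ is the hypercohomology of the nearby cycles on $\pi^{-1}(x)$. Each point of $\pi^{-1}(x)$ lies on some $E_i$ with $e_i>0$. The eigenvalues on the stalks at such a point have order dividing $\ell N_i+me_i$. For large $\ell$ this integer is prime to $\ell$, while the order of $\lambda$ is divisible by $\ell$. So $\lambda$ does not occur at $x$ either. $\square$

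In both lemmas the required shrinking of $C$ does not depend on $\sigma$, $\ell$ or $m$.

**(4.5)** *Proof of Proposition 4.1.* — Suppose first that $R=M$. By Lemma 4.2 there are finitely many possible real parts. So it suffices to fix $\sigma\notin M(f_{\rm gen})$ among them and show that it occurs at finitely many primes only.

Take $J=\{1,\dots,N(\delta+1)\}$. By Lemma 4.4 there is a prime $\ell\equiv1\bmod N$ such that $\sigma/\ell\notin M(f^\ell\tau^m)$ for all $m\in J$. In particular $\sigma/\ell\ne-1$.

Extend each $f^\ell\tau^m$ to a polynomial on $\mathbf A^3\times\mathbf A^n$, and let $G_m$ be the polynomial attached to it in section 3, with $c=2$. It has $n+5$ variables and coefficients in $k$. By Lemma 3.1 (a),
$$\sigma/\ell-2\notin M(G_m).$$

Suppose that $\sigma$ occurs at infinitely many primes. By Lemmas 4.2 and 3.1 (b), at almost all of them some $Z(G_m,\chi)$ has a pole with real part $\sigma/\ell-2$. Since $J$ is finite, one of the $G_m$ contradicts $C(M)$.

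Suppose now that $R=B$. If $\sigma\notin B(f_{\rm gen})$ is the real part of a pole of $Z_1$, then $\sigma\ne-1$. Replace $f$ by $f+x'x''$, with two new variables. By Lemma 3.1 with $c=1$, this replaces $\sigma$ by $\sigma-1$, which is again the real part of a pole of $Z_1$ and again not a root for the generic fibre.

So we may assume $\sigma<-1$, with $n+2$ in place of $n$. Take $\ell=1$, and choose $J$ so far out that Lemma 4.3 applies to all $m\in J$. The same argument then gives a polynomial in $n+7$ variables contradicting $C(B)$. $\square$

## 5. Proof of Theorem 1.1

**(5.1)** A Schwartz–Bruhat function is a linear combination of characteristic functions of balls. An affine change of variables, or multiplication of $f$ by a nonzero constant, changes neither the degree, nor $R(f)$, nor the real parts of the poles. So it suffices to treat $Z(f_a,\chi)$ with $a\in O^r$.

Fix a stratum $S$ as in (2.2). We must prove (2.2.1) for all $a\in S(K)\cap O^r$ when $p$ is large.

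Let $\tilde S\to\bar S$ be a resolution of the closure of $S$ in $\mathbf A^r$, which is an isomorphism over $S$ and such that $\tilde S\setminus S$ is a divisor with simple normal crossings. Cover $\tilde S$ by finitely many affine open sets $\Omega$, each with an étale map $z:\Omega\to\mathbf A^d$, such that:

- the complement of $S$ in $\Omega$ is defined by $z_1\cdots z_w=0$;
- each member of $h$ is zero on $\Omega$, or is a unit times a monomial in $z_1,\dots,z_w$.

The second condition can be met because of (2.2) (iii). Spread out these data over a localization of $\mathbf Z$. For large $p$, by properness, each $a\in S(K)\cap O^r$ lies in $\Omega(O)$ for some $\Omega$.

Fix $\Omega$ and a subset $I\subset\{1,\dots,w\}$. Let $\Omega_I^\circ$ be the locus where, among $z_1,\dots,z_w$, exactly those indexed by $I$ vanish. Put
$$V=\Omega_I^\circ\times\mathbf G_m^I\times\mathbf G_m .$$
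To a point $a\in S(K)\cap\Omega(O)$ with reduction $\bar a\in\Omega_I^\circ$, and to $\xi\in\mathbf F_q^\times$, attach
$$\mathbf e=(\mathrm{ord}\,z_i(a))_{i\in I},\qquad v=\bigl(\bar a,\ (\overline{\mathrm{ac}}\,z_i(a))_{i\in I},\ \xi\bigr)\in V(\mathbf F_q).$$

The finite orders among $\mathrm{ord}\,h(a)$ are linear in $\mathbf e$, and $\overline{\mathrm{ac}}\,h(a)$ is a regular function of $v$. So Theorem 2.1 gives
$$\Delta(q)\,Q(q,T)\sum_j\mu(a,j,\xi)\,T^j=\sum_{i=1}^{\iota}\varphi_i(v)\,\Theta_{i,\mathbf e}(q,T). \tag{5.1.1}$$
Here the $\varphi_i$ are counting functions on $V$ which do not depend on $\mathbf e$, and $\Theta_{i,\mathbf e}\in\mathbf Z[\mathbf L^{\pm1}][[T]]$.

A Presburger function of $j$ is eventually affine on congruence classes. Hence, for fixed $\mathbf e$, the $\Theta_{i,\mathbf e}$ are quotients of polynomials by a common product of factors $1-\mathbf L^\alpha T^\beta$ with $\beta\geq1$. Let $j(\mathbf e)$ bound the degrees in $T$ of the numerators. Then, for every $q$, a linear combination of the $\Theta_{i,\mathbf e}(q,T)$ which is a polynomial has degree at most $j(\mathbf e)$.

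Denote by $c_i(\mathbf e,j)\in\mathbf Z[\mathbf L^{\pm1}]$ the coefficient of $T^j$ in $\Theta_{i,\mathbf e}$.

**Lemma 5.2.** — *Fix a tuple $\mathbf e=(\mathbf e_i)_{i\in I}$ of positive integers and an integer $j>j(\mathbf e)$. In large characteristic,*
$$\sum_i c_i(\mathbf e,j)\big|_{\mathbf L=q}\;\varphi_i(v)=0\qquad\text{for all }v\in V(\mathbf F_q).$$

*Proof.* — After multiplication by a power of $q$, the left side is a counting function. By Lemma 2.3 it is enough to check that it vanishes at almost all reductions of a point $v=(b,u,\xi)\in V(k)$, with $k$ a number field.

Consider the map $\mathbf A^1_k\to\mathbf A^d_k$ given by
$$z_i=u_i\tau^{\mathbf e_i}\quad(i\in I),\qquad z_i=z_i(b)\quad(i\notin I).$$
Let $C$ be the component of $\mathbf A^1_k\times_{\mathbf A^d}\Omega$ through $(0,b)$, with the other zeros of $\tau$ removed. The curve $C\setminus\{0\}$ maps to $S$. Pulling back the universal polynomial, we are in the situation of (4.1), with $R(f_{\rm gen})=R_S$.

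For almost all $\mathfrak p$, each point of $C(O)$ with $\mathrm{ord}\,\tau=1$ and $\overline{\mathrm{ac}}\,\tau=1$ maps to a point $a\in S(k_{\mathfrak p})$ whose data are $\mathbf e$ and the reduction of $(b,u)$. By (5.1.1), all these points $a$ have the same volumes $\mu(a,\cdot,\cdot)$. They fill a set of measure $q^{-2}$ in $C(O)$, so
$$Z_1=q^{-2}\,Z(f_a,\chi)$$
for each of them and each character $\chi$ of $\mathbf F_q^\times$.

By Proposition 4.1 and (2.2), these points satisfy (2.2.1) for almost all $\mathfrak p$. The right side of (5.1.1), evaluated at $v\bmod\mathfrak p$, is then a polynomial. Its degree is at most $j(\mathbf e)$, so its coefficient of $T^j$ vanishes. $\square$

**(5.3)** The bound on the characteristic in Lemma 5.2 depends, so far, on $\mathbf e$ and $j$. It remains to remove this dependence.

Let $\mathcal K$ be the set of vectors $(c_i)\in\mathbf Q[\mathbf L^{\pm1}]^\iota$ such that $\sum_ic_i(q)\varphi_i$ vanishes on $V(\mathbf F_q)$ in all large characteristics. It is a submodule of a finite module over a noetherian ring, so it is finitely generated. A bound which works for a finite set of generators works for every element of $\mathcal K$.

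By Lemma 5.2, $\mathcal K$ contains $(c_i(\mathbf e,j))_i$ for all $\mathbf e$ and all $j>j(\mathbf e)$. Hence, beyond a single bound on $p$, the right side of (5.1.1) is a polynomial for all $\mathbf e$ and all $v$. This is (2.2.1).

There are finitely many choices of $S$, $\Omega$ and $I$, so Theorem 1.1 follows. $\square$

## 6. Remarks on singular ambient varieties

**(6.1)** *Proof of Theorem 1.2.* — Write $X=X_0\times\mathbf A^1$, where $X_0\subset\mathbf A^6$ is the cone $g=0$, with $g=x_1x_2+x_3x_4+x_5x_6$. Put $u=x_5+x_6$.

We first find the pole. Let $|\lambda|>1$. The integral $\int_{O^6}\psi(\rho g+\lambda u)\,|dx|$ vanishes if $|\rho|<|\lambda|$, and equals $|\rho|^{-3}\psi(-\lambda^2/\rho)$ otherwise. Integrating over $\rho\in K$ gives the integral over $X_0(O)$ for the residue form. The vertex contributes nothing in the limit, because the ball of radius $q^{-j}$ around it has mass $O(q^{-4j})$. With $\nu=\lambda^2/\rho$ we obtain
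$$\int_{X_0(O)}\psi(\lambda u)\,|\omega|=|\lambda|^{-4}\int_{|\nu|\le|\lambda|}|\nu|\,\psi(-\nu)\,|d\nu|=-\frac{q^2}{q+1}\,|\lambda|^{-4}.$$

For $p\ne3$, the integral $\int_O\psi(\lambda y^3)\,|dy|$ is $O(|\lambda|^{-1/3})$. It equals $|\lambda|^{-1/3}$ when $3$ divides $\mathrm{ord}\,\lambda$. So the series (3.1.2) attached to $f=u+y^3$ has radius of convergence $q^{13/3}$. The zeta function is rational, by resolution of singularities. It therefore has a pole with real part $-13/3$.

We now compute the monodromy. The function $u$ is smooth on $X_0$ away from the vertex. Hence its vanishing cycles with coefficients in $IC_{X_0}$ form, up to a shift, a perverse sheaf supported at the vertex.

The stalk of $IC_{X_0}[-5]$ at the vertex is the primitive cohomology of a smooth projective quadric of dimension four. It has dimension one in degrees $0$ and $4$, and vanishes in the other degrees. The Milnor fibre $u=1$ is a smooth affine quadric, with the homotopy type of $S^4$. Both Euler characteristics equal $2$.

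The vanishing cycles thus have Euler characteristic zero. Being concentrated in one degree, they are zero. By the Thom–Sebastiani theorem for constructible complexes [Ma], the vanishing cycles of $f$ with coefficients in $IC_X$ are zero along $y=0$. They are also zero where $y\ne0$, since there $f$ can replace $y$ as a local coordinate on the second factor. So the monodromy of the nearby cycles is trivial. $\square$

*Remark.* — The ordinary Milnor fibre of $f$ at the origin is the join of $S^4$ with three points, and $e^{-2\pi i\cdot13/3}$ is an eigenvalue of its monodromy. The pole is therefore accounted for by constant coefficients, although the intersection complex does not see it.

## References

[B] N. Budur, *Bernstein–Sato ideals and local systems*, Ann. Inst. Fourier 65 (2015).

[B-V-W-Z] N. Budur, R. van der Veer, L. Wu, P. Zhou, *Zero loci of Bernstein–Sato ideals II*, Selecta Math. 27 (2021).

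[C-L] R. Cluckers, F. Loeser, *Constructible motivic functions and motivic integration*, Invent. Math. 173 (2008); *Constructible exponential functions, motivic Fourier transform and transfer principle*, Ann. of Math. 171 (2010).

[D1] J. Denef, *On the degree of Igusa's local zeta function*, Amer. J. Math. 109 (1987).

[D2] J. Denef, *Report on Igusa's local zeta function*, Séminaire Bourbaki, exp. 741 (1991).

[D-L1] J. Denef, F. Loeser, *Motivic Igusa zeta functions*, J. Algebraic Geom. 7 (1998).

[D-L2] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. 135 (1999).

[D-L3] J. Denef, F. Loeser, *Definable sets, motives and $p$-adic integrals*, J. Amer. Math. Soc. 14 (2001).

[F-V] L. Fonteyne, W. Veys, *On a generalized monodromy conjecture for curves using differential forms*, arXiv:2602.13109.

[I] J. Igusa, *An introduction to the theory of local zeta functions*, AMS/IP, 2000.

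[Le] A. Leykin, *Constructibility of the set of polynomials with a fixed Bernstein–Sato polynomial: an algorithmic approach*, J. Symbolic Comput. 32 (2001).

[L1] F. Loeser, *Fonctions d'Igusa $p$-adiques et polynômes de Bernstein*, Amer. J. Math. 110 (1988).

[L2] F. Loeser, *Fonctions zêta locales d'Igusa à plusieurs variables, intégration dans les fibres, et discriminants*, Ann. Sci. École Norm. Sup. 22 (1989).

[Ma] D. Massey, *The Sebastiani–Thom isomorphism in the derived category*, Compositio Math. 125 (2001).

[Mu] M. Mustață, *Bernstein–Sato polynomials for general ideals vs. principal ideals*, Proc. Amer. Math. Soc. 150 (2022).

[P] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).

[R] B. Rodrigues, *On the monodromy conjecture for curves on normal surfaces*, Math. Proc. Cambridge Philos. Soc. 136 (2004).

[S] M. Saito, *On microlocal $b$-function*, Bull. Soc. Math. France 122 (1994).
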